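# Embeddings of self-similar trees, Cantor sets and treebolic spaces with incommensurable ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nairne determined when one regular rooted tree, symbolic Cantor set or treebolic space embeds in another. We extend his criterion to trees whose edges have unequal, possibly incommensurable, lengths. One of the two spaces must satisfy an aperiodicity condition; the other is arbitrary. The criterion is algebraic and decidable. In particular, it solves the Falconer–Marsh problem on Lipschitz equivalence of dust-like self-similar sets whenever one of the sets is aperiodic. An example shows that the hypothesis cannot be removed.

## 1. Introduction

A *system* is a list $P=(r_1,\dots,r_m)$ of $m\ge2$ *ratios* in $(0,1)$. Its dimension $\dim P$ is the solution $s$ of $\sum r_i^s=1$. A word $w=i_1\dots i_k$ and its cylinder $[w]$ have *weight* $r_w=r_{i_1}\cdots r_{i_k}$. Put $\ell(g)=-\log g$. We consider three spaces.

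- $Z_P=\{1,\dots,m\}^{\mathbb N}$. The distance between distinct sequences is the weight of their longest common prefix. Every strongly separated ("dust-like") self-similar set with these ratios is bilipschitz homeomorphic to $Z_P$.
- $R_P$ is the rooted tree in which every vertex has $m$ children, along edges of lengths $\ell(r_i)$.
- $HT_P=\mathbb T_P\times\mathbb R$, with length element $dh^2+e^{-2h}dx^2$. Here $\mathbb T_P$ is any metric tree with a height function $h$ in which every vertex has one parent, and has $m$ children lying $\ell(r_1),\dots,\ell(r_m)$ above it.

If $P$ consists of $p$ copies of $1/q$, we call it *regular*. The spaces are then $\mathbb Z(p,q)$, $R(p,q)$ and $HT(p,q)$ of [N].

### Previous results

Extending work of Farb, Mosher and Cooper [FM], Nairne [N] treated regular systems. He proved that each kind of embedding exists exactly when the dimension increases, or the dimensions agree and $p,p'$ are powers of a common integer.

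For general systems we use the following theorem of Deng, Wen, Xiong and Xi.

**Theorem [DWXX].** $Z_P$ embeds bilipschitzly in $Z_Q$ if and only if $\dim P<\dim Q$ or the two spaces are bilipschitz homeomorphic.

Deciding the second alternative from the ratios is the problem of Falconer and Marsh [FaM], who gave necessary conditions. Xi [X] reformulated it as the existence of a common graph-directed structure, which is not a finite test. Explicit solutions were known in these cases:

- one system is regular, or both have two ratios, or both have multiplicatively independent ratios (Rao–Ruan–Wang [RRW1]);
- both are coplanar, meaning that the exponent vectors of each lie on an affine hyperplane (Rao–Zhang [RZ]);
- both are commensurable, meaning that all $\log r_i/\log r_j$ are rational (Xi–Xiong [XX1, XX2]; see [G] for a recent account).

### New results

Let $P=(r_i)$ and $Q=(t_j)$ be systems. Let $G\subset\mathbb R_{>0}$ be the group generated by all their ratios, viewed as a lattice in $G\otimes\mathbb R$. Let $\Gamma_P$, $G_P$ and $C_P$ be the monoid, group and convex cone generated by the $r_i$. An *edge* of a cone is a one-dimensional face.

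Call $P$ **aperiodic** if, for every face $F$ of $C_P$, the ratios lying in $F$ generate the group $G_P\cap\operatorname{span}F$. Examples include:

- commensurable systems;
- systems with at most two distinct ratios;
- systems containing multiplicatively independent ratios in which all the other ratios are monomials.

We identify $P$ with the formal sum $\sum r_i$ in the group ring $\mathbb Z[G]$. A *character* is a homomorphism $\chi:G\to\mathbb R_{>0}$, extended linearly. Put
$$H_P=\{\chi:\chi(P)=1\}.$$
Each $g\in G$ defines a function $\chi\mapsto\chi(g)$ on $H_P$. Let $A_P$ be the ring of functions on $H_P$ generated over $\mathbb Z$ by the $r_i$. **Condition (E)** consists of three statements.

- **(E1)** $H_P=H_Q$. This implies $C_P=C_Q$.
- **(E2)** $A_P=A_Q$.
- **(E3)** For each edge $\sigma$ of the cone, this ring contains all but finitely many elements of $G\cap\sigma$.

**Theorem A.** Suppose at least one of $P,Q$ is aperiodic. The following are equivalent.

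1. Either $\dim P<\dim Q$, or (E) holds.
2. There is a rough isometric embedding $R_P\to R_Q$.
3. There is a bilipschitz embedding $Z_P\to Z_Q$.
4. There is a quasiisometric embedding $HT_P\to HT_Q$.

Moreover, (E) is equivalent to the existence of each of the following: a rough isometry $R_P\to R_Q$, a bilipschitz homeomorphism $Z_P\to Z_Q$, a quasiisometry $HT_P\to HT_Q$.

When $G$ has rank one, $H_P$ is a point and (E3) follows from (E2). We then recover the Xi–Xiong criterion. For regular systems (E) is Nairne's condition.

**Corollary B.**

1. Let $P,Q$ be aperiodic with $G_P=G_Q$. Then $Z_P$ and $Z_Q$ are bilipschitz homeomorphic if and only if the Laurent polynomials $1-P$ and $1-Q$ have the same positive real zeros.
2. Let $P=(x_1,\dots,x_m)$ be multiplicatively independent and let $Q$ be arbitrary. Then $Z_P$ and $Z_Q$ are bilipschitz homeomorphic if and only if the $t_j$ are monomials in the $x_i$ which sum to $1$ in the ring $\mathbb Z[x_1,\dots,x_m]/(\sum x_i-1)$ and generate that ring.
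3. Given the ratios as vectors in $G\cong\mathbb Z^d$, condition (E) is decidable.

For example, let $x,y$ be independent, $P=x^2+x^3+y+xy$ and $Q=x+x^5+y+x^3y$. Then $1-Q=(1-x+x^2)(1-P)$. By part 1, the ratios $(\frac14,\frac18,\frac13,\frac16)$ and $(\frac12,\frac1{32},\frac13,\frac1{24})$ give equivalent sets.

In the setting of part 2, it was conjectured in [RRW2, §3] that $Q$ must list the weights of a partition of $Z_P$ into cylinders. Part 2 shows that this fails for $P=x+y$ and $Q=x+y(x^3+3xy+y^3)$: the sets are equivalent, but only two words of weight $xy^2$ begin with $y$. Part 3 gives the algorithm requested in [RRW2, §3] when one system is aperiodic.

**Theorem C.** There are systems with $\Gamma_P=\Gamma_Q$ and $H_P=H_Q$, hence $A_P=A_Q$, for which $Z_P$ and $Z_Q$ are not bilipschitz homeomorphic.

So these invariants cannot decide the case where neither system is aperiodic. We do not settle that case.

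The main new step is the sufficiency of (E). Condition (E1) is dual to the growth invariant of [RZ], and (E2) refines the ring invariant of [XX1]. Our use of positive polynomials is inspired by Handelman [H].

## 2. Cuts and positivity

For any character $\chi$, the function $\tau\mapsto(\chi e^{-\tau\ell})(P)$ has negative derivative and decreases from $\infty$ to $0$. So each curve $\tau\mapsto\chi e^{-\tau\ell}$ meets $H_P$ exactly once. It follows that $H_P$ is a connected real-analytic manifold of dimension $\operatorname{rank}G-1$, and that $H_Q\subset H_P$ implies (E1).

Under (E1), the dimensions agree and the regions $\{\chi(P)\le1\}$ and $\{\chi(Q)\le1\}$ coincide. A linear functional $\theta$ is nonpositive on $C_P$ exactly when multiplication by $e^\theta$ maps this region into itself. Hence $C_P=C_Q$, and $G_P,G_Q$ have finite index in $G$.

For the rest of this section assume (E1). Write $H$ and $C$ for the common hypersurface and cone, and put $\bar\Gamma=G\cap C$. For an edge $\sigma$ put $L_\sigma=G\cap\operatorname{span}\sigma\cong\mathbb Z$. Everything below applies to $Q$ as well as $P$.

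**Notation.** For $f,f'\in\mathbb R[G]$ write

- $f\equiv f'$ if they agree on $H$;
- $f\sim_P f'$ if $f-f'\in(1-P)\mathbb R[G]$.

Inequalities and absolute values in $\mathbb R[G]$ are coefficientwise. The *terms* of an element of $\mathbb N[G]$ are listed with multiplicity. Let $\deg f$ be the maximum of $\ell$ on the support of $f$, and put $c_0=\max(\deg P,\deg Q)$.

**The closure of $H$.** Let $\bar H$ be the compact set of monoid homomorphisms $\xi:\bar\Gamma\to([0,\infty),\times)$ with $\xi(P)=1$. Any such homomorphism on $\Gamma_P$ extends uniquely to $\bar\Gamma$, by taking roots.

Each $\xi\in\bar H$ is positive exactly on a nonzero face $F$, where it agrees with some character $\chi$. Choose a linear $\theta\ge0$ on $C$ vanishing exactly on $F$. Then $\chi e^{-t\theta}\to\xi$ as $t\to\infty$, and factors $e^{-\tau\ell}$ with $\tau\to0$ move these characters onto $H$. So $H$ is dense in $\bar H$. Each edge $\sigma$ supports exactly one point $\xi_\sigma\in\bar H$.

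**Cuts.** For real $n$, define a positive linear operator $\Pi_n^P$ on $\mathbb R[G]$ by
$$\Pi_n^P(g)=g\ \text{ if }\ell(g)\ge n,\qquad \Pi_n^P(g)=\Pi_n^P(gP)\ \text{ otherwise}.$$
Then $\Pi_n^P(1)=\sum_{w\in W_n^P}r_w$, where $W_n^P$ is the set of prefix-minimal words with $\ell(r_w)\ge n$. Their cylinders partition $Z_P$. We use these properties:

- $\Pi_n^P f\sim_P f$ and $\Pi^P_{n+\ell(g)}(gf)=g\,\Pi_n^P f$.
- $\Pi^P_{n'}\Pi^P_n=\Pi^P_{n'}$ for $n'\ge n$.
- If $\deg f<n$, then $\Pi_n^Pf$ is supported in $\{n\le\ell<n+c_0\}$.
- If $f\sim_Pf'$ and both have degree less than $n$, then $\Pi_n^Pf=\Pi_n^Pf'$. Indeed, $f-f'=(1-P)z$ with $\deg z<n$.

**Monoids.** Let $\Gamma_P\subset M\subset\bar\Gamma$ be a monoid. By Gordan's lemma, $\mathbb Z[\bar\Gamma]$ is a finite module over the Noetherian ring $\mathbb Z[\Gamma_P]$. So $M=B\Gamma_P$ for a finite $B\subset M$. An ideal of $M$ that meets every edge contains a power of each generator other than $1$, so it has finite complement.

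If $T=\sum s_i\in\mathbb N[M]$ and $T\equiv1$, then $\xi_\sigma(T)=1$, so $T$ has a term on each edge. Consequently, for large $n$,
$$\Pi_n^P(1)=\sum s_ib_i\qquad\text{with }b_i\in\mathbb N[M].\tag{1}$$

**Lemma 1.** If $f\in\mathbb R[\Gamma_P]$ is strictly positive on $\bar H$, then $\Pi_n^Pf\ge0$ for all large $n$.

*Proof.* Lift $f$ to $\tilde f\in\mathbb R[p_1,\dots,p_m]$. Let $q_1,\dots,q_k$ generate the kernel of the map $p_i\mapsto r_i$. Their common zeros on the standard simplex are the points of $\bar H$. So $\tilde f+K\sum q_j^2$ is strictly positive on the simplex for large $K$.

By Pólya's theorem, such a polynomial is congruent modulo $1-\sum p_i$ to one with nonnegative coefficients. Thus $f\sim_Pf'$ for some $f'\ge0$. ∎

## 3. Necessity

**Proposition 2.** If $Z_P$ and $Z_Q$ are bilipschitz homeomorphic, then (E1) and (E2) hold. If $P$ is aperiodic, (E3) holds too.

*Proof.* Let $\phi:Z_P\to Z_Q$ be a bilipschitz homeomorphism. For a word $w$, let $r_wu_w\in\mathbb N[G]$ be the sum of the weights of the maximal cylinders in $\phi[w]$. The maximal cylinders of the sets $\phi[wi]$ subdivide those of $\phi[w]$. Hence
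$$u_w=\sum_i r_iu_{wi}+(1-Q)z_w,\qquad z_w\in\mathbb N[\operatorname{supp}(u_w)\Gamma_Q].\tag{2}$$

*Step 1: finiteness.* This is the measure-linearity argument of [CP]; see also [RRW2, §2]. The set $\phi[w]$ lies in a cylinder of weight comparable to $r_w$, and is a union of cylinders of comparable weight. So $(u_w,u_{w1},\dots,u_{wm})$ takes finitely many values up to a common factor in $G$.

Let $\chi_0(g)=g^{\dim P}$, a point of $H_P\cap H_Q$. The numbers $\chi_0(u_w)$ are bounded. The quotients $\chi_0(u_{wi})/\chi_0(u_w)$ take finitely many values, and by (2) they have weighted mean $1$.

Choose $w_0$ with $\chi_0(u_{w_0})$ sufficiently close to the supremum. None of its quotients exceeds $1$, so all equal $1$. By induction $\chi_0(u_w)$ is constant on the extensions of $w_0$. As $\chi_0$ is injective on $G$, the element $u_w$ takes only finitely many values there.

From now on $w$ extends $w_0$. Lengthen $w_0$ to make the set of values minimal. Then every value occurs among the extensions of every $w$.

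*Step 2: (E1).* For $\chi\in H_Q$, equation (2) gives $\chi(u_w)=\sum\chi(r_i)\chi(u_{wi})$. Taking $w$ with $\chi(u_w)$ maximal, then minimal, gives $\chi(P)=1$. This proves (E1). The maximum passes to all extensions, so all the $u_w$ define the same function $c$ on $H$.

*Step 3: (E2).* Give each cylinder of $Z_P$ its weight, viewed as a function on $H$. This defines a finitely additive, function-valued measure on clopen sets. Write $aZ_P$ for $Z_P$ with this measure multiplied by a positive function $a$, and likewise for $Q$. Write $X\preceq Y$ if there is a measure-preserving homeomorphism of $X$ onto a clopen subset of $Y$. By Step 2, for every $w$ the map $\phi$ gives an isomorphism
$$cZ_P\cong\bigsqcup_{g\text{ a term of }u_w}gZ_Q.\tag{3}$$

Let $\Lambda_P=\{g\in G:gZ_P\preceq Z_P\}$, a monoid containing $\Gamma_P$. By (3), $\Lambda_Q\subset\Lambda_P$. By symmetry these monoids are equal; call them $\Lambda$.

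For $g\in\Lambda$, split the image of $gZ_P$ in $Z_P$ into cylinders. This gives
$$g\equiv\sum_k\alpha_k,\qquad \alpha_k\in\Gamma_P,\quad\alpha_k/g\in\Lambda.\tag{4}$$
So $\Gamma_Q\subset\Lambda\subset A_P$, and (E2) follows by symmetry.

*Step 4: (E3).* If $g\in\Lambda$, then $\chi(g)\le1$ on $H$. In particular $\ell(g)\ge0$, so $\chi(g)\le1$ on the whole region $\{\chi(P)\le1\}$. The description of $C$ in Section 2 gives $g\in C$.

Let $L'$ be the group generated by $\Lambda\cap\sigma$. Evaluating $\sum\alpha_k/g\equiv1$ at $\xi_\sigma$ shows that some $\alpha_k/g$ lies on $\sigma$. Thus $\Lambda\subset G_PL'$, and so $G=G_PL'$. If $P$ is aperiodic, then $G_P\cap L_\sigma\subset L'$, whence $L'=L_\sigma$.

A submonoid of $\mathbb N$ that generates $\mathbb Z$ is cofinite. So $\Lambda\cap\sigma$ is cofinite in $G\cap\sigma$, which proves (E3). ∎

## 4. Local algebra and counting

Assume (E1) throughout this section.

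**Lemma 3.** Let $M=\bar\Gamma$, or let $M=\Gamma_P$ with $P$ aperiodic. Let $\mathfrak p=\{f\in\mathbb R[M]:f\equiv0\}$. In the local ring of $\mathbb R[M]$ at any $\xi\in\bar H$, the ideal $\mathfrak p$ is generated by $1-P$.

*Proof.* Let $F$ be the face supporting $\xi$, and let $L$ be the group generated by $M\cap F$. In both cases $L$ is a direct factor of the group generated by $M$. So $ML\cong L\times M'$, where $M'$ is a finitely generated submonoid of a lattice with no nontrivial units.

Take a basis $e_1,\dots,e_k$ of $L$ and put $z_i=e_i-\xi(e_i)$. The completed local ring is $\mathbb R[[z_1,\dots,z_k]][[M']]$.

The derivative of $1-P$ along $\tau\mapsto\xi e^{-\tau\ell}$ is nonzero. So $1-P$ has a nonzero linear term in some $z_i$, say $z_1$. By the formal implicit function theorem, the quotient by $1-P$ is $\mathbb R[[z_2,\dots,z_k]][[M']]$, a domain. Completion is faithfully flat, so $1-P$ generates a prime ideal of the local ring.

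Since $H$ is a connected analytic hypersurface, $\mathfrak p$ is a prime of height one. Its localisation contains the nonzero prime $(1-P)$, so the two are equal. ∎

**Lemma 4.** For every edge $\sigma$, we have $\Gamma_PL_\sigma=\Gamma_QL_\sigma$.

*Proof.* Use the preceding coordinates with $M=\bar\Gamma$ and $\xi=\xi_\sigma$, so that $k=1$. Let $M_P,M_Q\subset M'$ be the images of $\Gamma_P,\Gamma_Q$. By Lemma 3 for both systems, the equations $P=1$ and $Q=1$ have the same unique solution $z=\zeta$ in the maximal ideal of $\mathbb R[[M']]$.

Write $P=P_1(z)+\sum_{y\ne1}P_y(z)y$, where $y$ runs over the images of the ratios. Then $P_1'(0)\ne0$, each $P_y(0)>0$, and $\zeta\in\mathbb R[[M_P]]$.

An irreducible element $y$ of $M_P$ has coefficient $-P_y(0)/P_1'(0)\ne0$ in $\zeta$. So the support of $\zeta$ generates $M_P$. In the same way it generates $M_Q$. ∎

**Lemma 5.** Let $P$ be aperiodic. Let $f_1,\dots,f_e\in\mathbb Z[G]$ satisfy $f_i\equiv0$, each being supported in one coset of $G_P$. Then there are $a\in\mathbb Q[\Gamma_P]$ and $n_0>0$ with
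$$af_i\sim_Pf_i\ \text{ for all }i,\qquad |a|\le\tfrac12\Pi_{n_0}^P(1).$$

*Proof.* After multiplying by elements of $G$, we may assume $f_i\in\mathbb Z[\Gamma_P]$. Consider the ideal
$$\{b\in\mathbb Q[\Gamma_P]:bf_i\in(1-P)\mathbb Q[\Gamma_P]\text{ for all }i\}.$$
Its formation commutes with extending scalars to $\mathbb R$. By Lemma 3 it has no common zero on $\bar H$. So the sum $u$ of the squares of a finite generating set is strictly positive on $\bar H$.

For small rational $\varepsilon>0$ and large $k$, the element $a_0=(1-\varepsilon u)^k$ takes values in $[0,\frac12)$ on $\bar H$. Also $a_0f_i\sim_Pf_i$. Apply Lemma 1 to $\frac12\pm a_0$, and put $a=\Pi_{n_0}^Pa_0$ for large $n_0$. ∎

Let $N_P(\gamma)$ be the number of $P$-words of weight $\gamma$. The next estimate is closely related to the growth function in [RZ].

**Lemma 6.** Let $B\subset G$ be finite. Uniformly for $\gamma\in\Gamma_P$ and $\gamma'\in\Gamma_Q$ with $\gamma/\gamma'\in B$,
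$$\log N_P(\gamma)-\log N_Q(\gamma')=o(\ell(\gamma))\qquad\text{as }\ell(\gamma)\to\infty.$$

*Proof.* For $\lambda\in\mathbb R_{\ge0}^m$ put $\operatorname{Ent}\lambda=\sum\lambda_i\log(\|\lambda\|_1/\lambda_i)$. Let $\pi:\mathbb R^m\to G\otimes\mathbb R$ send the basis vectors to the $r_i$. For $v\in C$, let $h_P(v)$ be the maximum of $\operatorname{Ent}\lambda$ over $\lambda\ge0$ with $\pi\lambda=v$.

The function $h_P$ is concave, positively homogeneous and upper semicontinuous. It is therefore the infimum of its linear majorants. It is also continuous, because $C$ is polyhedral [R, Theorem 10.2]. By Gibbs' inequality, a linear $\theta$ majorises $h_P$ exactly when $\sum e^{-\theta(r_i)}\le1$. So (E1) gives $h_P=h_Q$.

It now suffices, by continuity and homogeneity, to prove
$$\log N_P(\gamma)=h_P(\gamma)+O(\log(2+\ell(\gamma)))\qquad(\gamma\in\Gamma_P).$$
The upper bound follows from Stirling's formula, since there are only polynomially many vectors of letter counts.

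For the lower bound, take one such vector $k$ and a maximiser $\lambda$. The intersection of $\ker\pi$ with each closed orthant is a cone generated by finitely many integer vectors $z_j$. In the appropriate orthant write $\lambda-k=\sum\alpha_jz_j$ with $\alpha_j\ge0$. Then $k+\sum\lfloor\alpha_j\rfloor z_j$ lies coordinatewise between $k$ and $\lambda$. It is thus a vector of letter counts of weight $\gamma$, within $O(1)$ of $\lambda$. Apply Stirling's formula to it. ∎

## 5. Sufficiency

Assume that $P$ is aperiodic and (E) holds. Put $A=A_P=A_Q$ and define the monoid
$$\Gamma=\{g\in\bar\Gamma:\ g\in A,\text{ and }g\in\Gamma_PL_\sigma\text{ for every edge }\sigma\}.$$
By (E2) and Lemma 4, it contains $\Gamma_P$ and $\Gamma_Q$.

We will split $Z_P$ and $Z_Q$ alternately into pieces whose weights agree on $H$. The difficulty is to keep the complexity of the pieces bounded. Proposition 11 does this.

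### Blocks

**Lemma 7.**

(a) For each edge $\sigma$, the monoid $\Gamma$ contains all but finitely many elements of $G\cap\sigma$.

(b) If $g\in G_P$ lies in $\Gamma_PL_\sigma$ for every edge $\sigma$, then $g\gamma\in\Gamma_P$ for all but finitely many $\gamma\in\Gamma_P$. This part uses only aperiodicity.

*Proof.* (a) Let $g\in G\cap\sigma$, and let $\sigma'$ be another edge. Choose ratios $x\in\sigma$ and $x'\in\sigma'$ of $P$. Let $F$ be the smallest face containing both edges.

Lemma 4 gives $G=G_PL_{\sigma'}$. So $g=ab$ with $b\in L_{\sigma'}$ and $a\in G_P\cap\operatorname{span}F$. By aperiodicity, $a$ lies in the group generated by the ratios of $P$ in $F$. Since $xx'$ is in the relative interior of $F$, each of these ratios divides a power of $xx'$ in $\Gamma_P$.

Thus $a(xx')^k\in\Gamma_P$, and $gx^k\in\Gamma_PL_{\sigma'}$, for large $k$. There are finitely many $g$ modulo powers of $x$. Together with (E3), this proves (a).

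(b) The group $G_P\cap L_\sigma$ is generated by the ratios of $P$ on $\sigma$. So the ideal $\{\gamma\in\Gamma_P:g\gamma\in\Gamma_P\}$ meets every edge. ∎

A *partition of unity*, or simply a *partition*, is an element $T\in\mathbb N[\Gamma]$ with $T\equiv1$. There are finitely many partitions of bounded degree. For $S\in\{P,Q\}$, an *$S$-block of weight $g$* is an element of $\mathbb N[\Gamma_S]$ of the form $gT$, with $T$ a partition.

**Lemma 8.** For every $g\in\Gamma$ and $S\in\{P,Q\}$, there is an $S$-block of weight $g$.

*Proof.* By Lemma 1,

$(*)$ every element of $A$ that is strictly positive on $\bar H$ is represented by an element of $\mathbb N[\Gamma_S]$.

Fix an edge $\sigma$ and a ratio $x=x_\sigma$ of $S$ on it. By Lemmas 4 and 7(a), there is $h\in\Gamma\cap\sigma$ with $gh\in\Gamma_S$. We claim that, for large $k$, the element $x^kh$ is a term of a partition $T_\sigma$.

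If the list $S$ has a second entry on $\sigma$, then $x<1$ everywhere on $\bar H$. So $(*)$ applies to $1-x^kh$ for large $k$.

Otherwise let $y_1,y_2,\dots$ be the remaining entries of $S$. They generate $A$ and vanish at $\xi_\sigma$, while $\xi_\sigma(h)=1$. Hence $1-h\equiv\sum y_iz_i$ with $z_i\in A$, and
$$1-x^kh\equiv\sum_i y_i\,(1+x+\dots+x^{k-1}+x^kz_i).$$
Each bracket is strictly positive on $\bar H$ once $k>\max_{\bar H}|z_i|$. So $(*)$ proves the claim in this case too.

Put $h_\sigma=x^{k+1}h$. The partition $S+\sum_\sigma x_\sigma(T_\sigma-1)$ has all the $h_\sigma$ as terms. Multiply its remaining terms by $\Pi_n^S(1)$. For large $n$ the resulting terms lie in the cofinite ideal $\bigcup h_\sigma\Gamma$. Thus
$$1\equiv\sum h_\sigma(1+b_\sigma),\qquad b_\sigma\in\mathbb N[\Gamma].$$
By $(*)$, we have $1+b_\sigma\equiv b'_\sigma$ for some $b'_\sigma\in\mathbb N[\Gamma_S]$. The required block is $g\sum h_\sigma b'_\sigma$. ∎

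**Lemma 9.** For every partition $T=\sum s_i$, there are $n$ and $Q$-blocks $V_i$ of weights $s_i$ with $\sum V_i=\Pi_n^Q(1)$.

*Proof.* Replace each $s_i$ by a $Q$-block of that weight, and regroup at the end. We may thus assume $s_i\in\Gamma_Q$. By (1), we have $1\sim_Q\sum s_ib_i$ with $b_i\in\mathbb N[\Gamma_Q]$. Put $\delta=1-T\equiv0$. Then
$$1=T+\delta\sim_Q\sum s_i(1+\delta b_i).$$
By Lemma 1, the elements $V_i=\Pi_n^Q(s_i(1+\delta b_i))$ work for large $n$. ∎

**Lemma 10.** Let $U\in\mathbb Z[\Gamma]$ be supported in one coset of $G_P$, with $U\equiv1$. Then $\Pi_n^PU\ge0$ for large $n$.

*Proof.* The monoid $\Gamma$ maps onto the finite group $G/G_P$. So, by Lemma 8, every coset supports a partition. Take a partition $T=\sum s_i$ in the coset of $U$, and put $\delta=U-T$.

Take $b_i\in\mathbb N[\Gamma]$ as in (1). Each $s_ib_i$ is supported in $G_P$, so $\delta b_i\in\mathbb Z[\Gamma\cap G_P]$. After multiplying the $b_i$ by $\Pi_{n'}^P(1)$ for large $n'$, Lemma 7(b) gives $\delta b_i\in\mathbb Z[\Gamma_P]$.

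Now $U\sim_P\sum s_i(1+\delta b_i)$, and Lemma 1 applies to each bracket. ∎

### Uniform splitting

A *$Q$-subdivision* of an element of $\mathbb N[G]$ is obtained by repeatedly replacing a term $s$ by $sQ$.

**Proposition 11.** There is a finite set $\mathcal T$ of partitions with the following property. Every partition $T$ has a $Q$-subdivision $\sum s'_k$, with all $s'_k\le\frac12$, such that
$$\Pi_n^P(1)=\sum_k s'_kT_k$$
for some $n$ and some $T_k\in\mathcal T$.

*Proof.* Write $\sim$ for $\sim_P$ and $\Pi_n$ for $\Pi_n^P$.

*Step 1: error terms.* Let $I$ consist of those $f\in\mathbb Z[\Gamma]$ whose component in every coset of $G_P$ is $\equiv0$. It is an ideal of $\mathbb Z[\Gamma]$.

Let $\omega$ be a sum of partitions, one supported in each coset, with the partition $1$ chosen for $G_P$. For any partition $T$, every component of $T\omega$ is $\equiv1$. So $\omega-T\omega\in I$.

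Choose generators $f_1,\dots,f_e$ of $I$ as a $\mathbb Z[\Gamma_P]$-module, each supported in one coset. Include among them the components of $(1-Q)\omega$.

Write $\Gamma=B\Gamma_Q$ with $B\subset\Gamma$ finite, and take $c_1>\max\ell(B)$. Let $\mathcal D\subset I$ be the $\mathbb Z$-span of the finitely many elements
$$gf_i,\qquad g\in\Gamma,\quad\ell(g)<c_0+c_1.\tag{5}$$
Fix a basis of $\mathcal D$, and let $\|\cdot\|$ be the sum of the absolute values of the coordinates.

For $N>0$, an *$N$-distribution* of $\delta\in I$ is a relation
$$\delta\sim\sum_{w\in W_N^Q}t_w\delta_w,\qquad\delta_w\in\mathcal D\otimes\mathbb Q.$$
Its *norm* is $\max\|\delta_w\|$. It is *integral* if all $\delta_w\in\mathcal D$.

*Step 2: integral distributions.* Put $n=N+c_1$. For $\gamma\in\Gamma$ with $n\le\ell(\gamma)<n+c_0$, let
$$W(\gamma)=\{w\in W_N^Q:\gamma\in t_w\Gamma\}.$$
Write $\gamma=\beta\gamma'$ with $\beta\in B$ and $\gamma'\in\Gamma_Q$. Every $Q$-word of weight $\gamma'$ consists of a prefix in $W(\gamma)$ and a suffix of bounded length. Hence, with $K_0$ independent of $N$ and $\gamma$,
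$$\#W(\gamma)\ge N_Q(\gamma')/K_0>0.\tag{6}$$
For $w\in W(\gamma)$, the element $(\gamma/t_w)f_i$ is one of those in (5).

Suppose $\delta=\sum b_if_i$ with $b_i\in\mathbb Z[\Gamma]$ and $\deg b_i<n$. Then $\delta\sim\sum(\Pi_nb_i)f_i$. Assigning each monomial $\gamma$ of $\Pi_nb_i$ to one word of $W(\gamma)$ gives an integral $N$-distribution.

Thus every $\delta\in I$ has an integral $N$-distribution for all large $N$. The element
$$\omega-\Pi_N^Q(1)\,\omega=\Big(\sum_{v:\ \ell(t_v)<N}t_v\Big)(1-Q)\omega\tag{7}$$
has one for every $N$.

*Step 3: small distributions.* We claim that every fixed $\delta\in I$ has $N$-distributions whose norms tend to $0$ as $N\to\infty$.

Write $\delta=\sum b_if_i$ with $b_i\in\mathbb Z[\Gamma_P]$. Take $a,n_0$ from Lemma 5, and put $k=\lfloor n/(2n_0+2c_0)\rfloor$. Then
$$\delta\sim\sum_i\Pi_n(a^kb_i)\,f_i.$$
For large $N$, the element $\Pi_{n_0}(1)^k|b_i|$ has degree less than $n$, and it is $\sim|b_i|$. Therefore
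$$|\Pi_n(a^kb_i)|\le2^{-k}\,\Pi_n|b_i|\le2^{-k}K_\delta\,\Pi_n(1),$$
where $K_\delta$ bounds the coefficient sums of the $|b_i|$. The coefficient of $\gamma$ in $\Pi_n(1)$ is at most $N_P(\gamma)$.

Share the coefficient of each monomial $\gamma$ equally among the words in $W(\gamma)$. By (6), each $\delta_w$ is then a combination of the elements (5), with coefficients of size
$$O\big(2^{-k}N_P(\gamma)/N_Q(\gamma')\big).$$
Since $k$ grows linearly in $n$, Lemma 6 proves the claim.

*Step 4: contraction.* Fix $N$ so that each basis element of $\mathcal D$ has both an integral $N$-distribution and a rational one of norm at most $\frac12$. Let $D$ be a common denominator for the latter.

Write any $\delta\in\mathcal D$ as $D\delta'+\delta''$ with $\delta',\delta''\in\mathcal D$, where $\|D\delta'\|\le\|\delta\|$ and the coordinates of $\delta''$ have absolute value less than $D$. Use the rational distributions for $D\delta'$, and integral ones for $\delta''$ and for (7). This gives
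$$\omega+\delta\sim\sum_{w\in W_N^Q}t_w(\omega+\delta_w),\qquad\delta_w\in\mathcal D,\quad\|\delta_w\|\le\tfrac12\|\delta\|+K,\tag{8}$$
with $K$ independent of $\delta$.

*Step 5: iteration.* Let $T=\sum s_j$ be a partition. By (1), we have $1\sim\sum s_jb_j$ with $b_j\in\mathbb N[\Gamma]$. So
$$\omega\sim\sum s_j(\omega+\delta_j),\qquad\delta_j=b_j(\omega-T\omega)\in I.$$
Subdivide once using Step 2 at a sufficiently large depth. All the errors then lie in $\mathcal D$.

Choose $n'$ large, and apply (8) repeatedly to every summand $s(\omega+\delta)$ with $\ell(s)<n'$. Each application increases $\ell(s)$ by less than $N+c_0$, so every final summand results from many applications. We obtain a $Q$-subdivision $\sum s'_k$ of $T$ with
$$\omega\sim\sum s'_k(\omega+\delta'_k),\qquad n'\le\ell(s'_k)<n'+N+c_0,\qquad\|\delta'_k\|\le2K+1.$$

Taking the component in $G_P$ respects $\sim$. It gives $1\sim\sum s'_kU_k$, where $U_k$ is a component of $\omega+\delta'_k$. Thus $U_k\equiv1$, and $U_k$ belongs to a finite set independent of $T$. By Lemma 10 there is $c_2$, independent of $T$, with $\deg U_k<c_2$ and $\Pi_{c_2}U_k\ge0$.

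Finally put $n=n'+N+c_0+c_2$ and $T_k=\Pi_{n-\ell(s'_k)}U_k$. Then $\Pi_n(1)=\sum s'_kT_k$. Each $T_k$ is a partition of degree less than $N+2c_0+c_2$. Let $\mathcal T$ be the set of all such partitions; it includes $1$. ∎

### The homeomorphism

**Proposition 12.** $Z_P$ and $Z_Q$ are bilipschitz homeomorphic.

*Proof.* A *matched pair* of weight $g$ and type $T\in\mathcal T$ consists of

- a cylinder $Y\subset Z_Q$ of weight $g$, and
- a disjoint union $X\subset Z_P$ of cylinders whose weights are the terms of $gT$.

The pair $(Z_P,Z_Q)$ is matched, with $g=1$ and $T=1$.

Let $(X,Y)$ be matched, with $T=\sum s_i$ and $X=\bigsqcup X_i$, where $X_i$ is a cylinder of weight $gs_i$. Lemma 9 splits $Y$ into sets $Y_i$. Each $Y_i$ is a disjoint union of cylinders whose weights are the terms of $gs_iT'_i$, for some partition $T'_i$.

Apply Proposition 11 to $T'_i$. It splits $(X_i,Y_i)$ into matched pairs, which we call children of $(X,Y)$. Make all choices depend only on the type $T$. As $\mathcal T$ is finite, the children have weights in $[\varepsilon g,g/2]$ for a fixed $\varepsilon>0$.

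Iterate from $(Z_P,Z_Q)$. In each resulting pair of weight $g$, both sets have diameter at most $g/\varepsilon$. For the set in $Z_P$, this holds because it lies in a single cylinder $X_i$ of its parent. Both sets are also at distance at least $\varepsilon'g$ from their complements, for a fixed $\varepsilon'>0$, because they are unions of cylinders of weight comparable to $g$.

The nested pairs define a bijection $Z_P\to Z_Q$. Two distinct points lie in a last common pair, of weight $g$ say, and in different children of it. Their distance and the distance of their images are both comparable to $g$. ∎

Propositions 2 and 12, together with [DWXX], prove all assertions of Theorem A about Cantor sets.

## 6. Trees and treebolic spaces

In this section $P$ and $Q$ are arbitrary. We show that statements 2, 3 and 4 of Theorem A are equivalent.

**Rooted trees.** For rays $\lambda,\nu$ from the root, let $b(\lambda,\nu)$ be the height at which they separate. Their distance in $Z_P$ is $e^{-b(\lambda,\nu)}$. Points at heights $h,h'$ on them are at distance
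$$h+h'-2\min(h,h',b(\lambda,\nu)).\tag{9}$$
A bilipschitz embedding $\phi$ changes $b$ by a bounded amount. Choose a ray $\lambda$ through each point, and send the point to the point of $\phi\lambda$ at the same height. By (9) this is a rough isometric embedding, and it is coarsely onto if $\phi$ is onto.

Conversely, a rough isometric embedding changes Gromov products by a bounded amount, so it induces a bilipschitz embedding of boundaries. This is the standard correspondence of [BS]; see [N, §6.2].

**From Cantor sets to treebolic spaces.** Let $\partial\mathbb T_P$ be the set of height-increasing lines in $\mathbb T_P$, with the complete metric $e^{-b}$. Each line $\lambda$ gives a hyperbolic *plane* $\lambda\times\mathbb R$ in $HT_P$.

A finite disjoint union of copies of $Z_P$ is bilipschitz homeomorphic to $Z_P$. Indeed, shifting $[1^j2]$ to $[1^{j+1}2]$ for all $j\ge0$ makes room for one more copy.

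Fix a line $\lambda$. For $j\in\mathbb Z$, the annulus
$$\{\nu:jc_0\le b(\lambda,\nu)<(j+1)c_0\}$$
consists of a bounded positive number of copies of $Z_P$, with sizes and mutual distances comparable to $e^{-jc_0}$. After rescaling, it is therefore uniformly bilipschitz homeomorphic to $Z_P$.

Apply a bilipschitz embedding $\phi:Z_P\to Z_Q$ on each annulus. This gives a bilipschitz embedding $\partial\mathbb T_P\to\partial\mathbb T_Q$. It can be made to send any prescribed line to any prescribed line, with uniform constants. By (9), it induces a height-preserving rough isometric embedding $\psi:\mathbb T_P\to\mathbb T_Q$.

Up to multiplicative and additive constants, the distance between $(t,x)$ and $(t',x')$ in a treebolic space is
$$d(t,t')+\log\big(1+|x-x'|e^{-\max(h(t),h(t'))}\big).$$
For the lower bound, project to the tree and to $\mathbb H^2$. For the upper bound, travel along the tree to the higher of $t,t'$, and then within a plane.

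Hence $(t,x)\mapsto(\psi t,x)$ is a quasiisometric embedding. It sends planes uniformly Hausdorff-close to planes, and it is a quasiisometry if $\phi$ is onto.

**From treebolic spaces to Cantor sets.** We use the following result of [N, §6.1], which extends [FM, Proposition 4.1]:

*A quasiisometric embedding between two given regular treebolic spaces sends every plane within bounded Hausdorff distance of a plane. The bound depends only on the quasiisometry constants.*

Let $\Phi:HT_P\to HT_Q$ be a quasiisometric embedding. Choose regular $P',Q'$ with $\dim P'<\dim P$ and $\dim Q<\dim Q'$. By [DWXX] and the construction above, there are embeddings $HT_{P'}\to HT_P$ and $HT_Q\to HT_{Q'}$. The first can be chosen to reach any given plane, with uniform constants.

Apply the quoted result to the composite. The resulting plane of $HT_{Q'}$ lies near the image of $HT_Q$. Its line is therefore a limit of lines from $\partial\mathbb T_Q$, and by completeness is one of them. Thus $\Phi$ sends the plane over each line $\lambda$ uniformly Hausdorff-close to the plane over a line $\lambda^*$. Distinct planes are at infinite Hausdorff distance, so $\lambda\mapsto\lambda^*$ is injective.

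A point of height $h$ over $\lambda$ is at distance $\max(h-b(\lambda,\nu),0)$ from the plane over $\nu$. So, for a large constant $D$, the horocycle over $\lambda$ at height $b(\lambda,\nu)+D$ is sent to heights $b(\lambda^*,\nu^*)+O(1)$.

Every point of $\mathbb T_P$ is near a branch point. So there is a function $\theta$ on $\mathbb T_P$ such that, uniformly,
$$h(\Phi(t,x))=\theta(t)+O(1),$$
and $\theta(t)=b(\lambda^*,\nu^*)+O(1)$ when $t$ is the branch point of $\lambda,\nu$.

Project the image of the horocycle $\{t\}\times\mathbb R$ to the horocycle of $\mathbb H^2$ at height $\theta(t)$. In arclength coordinates this is a coarse embedding $\mathbb R\to\mathbb R$, with uniform control functions. By the coarse intermediate value theorem it is a coarse equivalence. Since $\mathbb R$ is geodesic, it is a quasiisometry with uniform constants.

So for large $x$, the real coordinates of $\Phi(t,x)$ and $\Phi(t,0)$ differ by an amount comparable to $xe^{\theta(t)-h(t)}$. On the other hand, for fixed $t,t'$, the real coordinates of $\Phi(t,x)$ and $\Phi(t',x)$ differ by an amount bounded independently of $x$.

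Letting $x\to\infty$ shows that $\theta-h$ is bounded on $\mathbb T_P$. Hence $b(\lambda^*,\nu^*)=b(\lambda,\nu)+O(1)$, so $\lambda\mapsto\lambda^*$ is bilipschitz. Restricting to a ball gives a bilipschitz embedding $Z_P\to Z_Q$.

Finally, a rough isometry or quasiisometry gives embeddings in both directions. By [DWXX], the Cantor sets are then bilipschitz homeomorphic. This completes the proof of Theorem A. ∎

## 7. Proofs of Corollary B and Theorem C

**Proof of Corollary B.** If $P$ is aperiodic and $G=G_P$, then $\Gamma_P\cap\sigma$ is cofinite in $G\cap\sigma$. So (E3) is automatic in that case.

(1) Assume (E1). By Lemmas 4 and 7(b), we have $t_j\equiv t_j\Pi_n^P(1)\in\mathbb N[\Gamma_P]$ for large $n$. Thus $A_Q\subset A_P$, and symmetry gives (E2).

(2) The ring in the statement is $A_P$. It is a unique factorisation domain in which the $x_i$ are non-associate primes. Under (E), each $t_j$ lies in $C_P$, so some power of $t_j$ is a monomial. Since $t_j\in A_P$, unique factorisation makes $t_j$ itself a monomial. The remaining conditions are exactly (E1) and (E2).

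(3) Condition (E1) is decidable by Tarski's theorem. The ideal of $H$ in $\mathbb Z[G]$ is generated by the irreducible factor $\varphi$ of $1-P$ that vanishes on $H$. For an edge $\sigma$, take a ratio $x\in\sigma$ and the generator $e$ of $G\cap\sigma$. Condition (E3) for $\sigma$ is equivalent to $e\in A_P[x^{-1}]$.

So (E2) and (E3) amount to finitely many membership tests in finitely generated subrings of $\mathbb Z[G]/(\varphi)$. These are decidable using Gröbner bases over $\mathbb Z$. ∎

**Proof of Theorem C.** Take multiplicatively independent $x,y\in(0,1)$ and put
$$P=4x^3+x^6+y(1+2x+3x^2+x^3+x^5),$$
$$Q=4x^3+x^6+y(1+x+4x^2+2x^3+x^5)+y^2(x+x^2).$$
Let $\varphi=1-x-x^2-y-xy$ and $a=1+x+2x^2-x^3+x^4$. Then
$$1-P=\varphi a,\qquad 1-Q=\varphi(a+xy).$$
As $a$ is positive on positive arguments, $H_P=H_Q$. Both systems generate the monoid
$$M=\{x^iy^j:\ i,j\ge0,\text{ and }3\mid i\text{ if }j=0\}.$$

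Suppose $Z_P$ and $Z_Q$ are bilipschitz homeomorphic, and use the notation of Section 3. Let $\xi\in\bar H$ send $x$ to $\rho=(\sqrt5-1)/2$ and $y$ to $0$. The ring $\xi(A_P)=\mathbb Z[\sqrt5]$ contains $\rho^i$ only when $3\mid i$. Since $M\subset\Lambda\subset C\cap A_P$, we get $\Lambda=M$.

Consider (3) for $w_0$. A constant sequence whose letter has ratio $x^3$ lies in some piece $g_0Z_Q$. So $x^{3k}cZ_P\preceq g_0Z_Q$ for some $k$. Every term $g$ of every $u_w$ satisfies $gZ_Q\preceq cZ_P$. Hence $x^{3k}g/g_0\in\Lambda$.

After multiplying (2) by $x^{3k}/g_0$, we may therefore assume $u_w,z_w\in\mathbb N[M]$. All the $u_w$ have the same value $\kappa$ at $\xi$. We have $\kappa>0$ because $x^{3k}$ is now a term of $u_{w_0}$.

For $\epsilon\in\{0,1\}$, define a linear functional $D_\epsilon$ on $\mathbb R[M]$ by
$$D_\epsilon(x^{3i})=i\rho^{3i},\qquad D_\epsilon(x^{3i}y)=\epsilon\rho^{3i},$$
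and by zero on all other monomials. Checking on monomials shows that
$$D_\epsilon(ff')=\xi(f)D_\epsilon(f')+\xi(f')D_\epsilon(f).$$
Applying $D_\epsilon$ to (2) gives
$$D_\epsilon(u_w)=\sum_i\xi(r_i)D_\epsilon(u_{wi})+\kappa D_\epsilon(P)-\xi(z_w)D_\epsilon(Q).$$

Choose one $w$ for each of the finitely many values of $u_w$. The transitions $u_w\to u_{wi}$, with probabilities $\xi(r_i)$, define a finite Markov chain. Averaging the last equation against a stationary distribution gives
$$\kappa D_\epsilon(P)=\kappa'D_\epsilon(Q),$$
with $\kappa'$ independent of $\epsilon$.

Since $D_0(P)=D_0(Q)>0$, we have $\kappa=\kappa'$. Taking $\epsilon=1$ then gives $1+\rho^3=1+2\rho^3$, a contradiction. ∎
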